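\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Fuk}{\operatorname{Fuk}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\OC}{{\mathcal{OC}}}
\newcommand{\CO}{{\mathcal{CO}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Fukaya categories of bundles over surfaces]{On the Fukaya Categories of Bundles over Higher Genus Surfaces}
\author{Claude}
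\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kontsevich's conjecture on the Hochschild cohomology of the Fukaya category, and find finitely many split-generators, for symplectic bundles over a surface of genus at least two whose monodromy has a kernel. The fibre may be any surface of positive genus, or any product of such surfaces. In particular, there are closed symplectic four-manifolds with odd first Betti number whose Fukaya categories are smooth and proper.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{kontsevich} predicted that the Hochschild cohomology of the Fukaya category of a closed symplectic manifold $X$ is its quantum cohomology. This amounts to saying that $X$ has enough Lagrangians. A finite collection $\cA$ of Lagrangians is called \emph{non-degenerate} if the fundamental class lies in the image of the open-closed map
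\[ \OC: HH_*(\cA) \to H_*(X;\Lambda), \]
where $\Lambda$ is the Novikov field. Such a collection split-generates the Fukaya category, and its existence implies Kontsevich's prediction \cite{generation,ganatra-thesis,AFOOO}.

Non-degenerate collections have been found using torus actions, vanishing cycles, or an explicit mirror; see for instance \cite{AFOOO,sheridan,AS,ganatra-auto}. All the closed examples that we know from the literature are K\"ahler.

In \cite{abouzaid}, Abouzaid constructed the Fukaya category of a higher genus surface, computed its Grothendieck group, and suggested that these surfaces could serve as building blocks in higher dimensions. The surfaces themselves are now well understood. Seidel \cite{seidel-genus2} and Efimov \cite{efimov} found their mirrors, and their spherical objects and autoequivalences are studied in \cite{auroux-smith,wu-zhang}. Products can be handled by the K\"unneth theorem, as in Abouzaid and Smith's work on the four-torus \cite{AS}. Much less is known about twisted products. The closest results concern symplectic mapping tori \cite{seidel-flux,kartal}, where the base has genus one and the aim is to tell manifolds apart. A surface bundle of positive fibre and base genus contains no Lagrangian sphere, usually has no mirror candidate, and need not be K\"ahler.

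We prove that, over a base of higher genus, non-degeneracy passes from the fibre to the total space under one mild hypothesis.

\begin{thm} \label{main}
Let $(X,\omega)$ be a closed symplectic manifold, and $\pi: X \to \Sigma$ a fibre bundle over a closed orientable surface of genus at least two, with connected symplectic fibres. Assume that the fibre $M$ is symplectically aspherical and has a non-degenerate collection of embedded unobstructed Lagrangians. If the monodromy
\[ \pi_1(\Sigma) \to \pi_0 \Symp(M) \]
is not injective, then the following hold.
\begin{enumerate}
\item The pull-back of $X$ to some finite cover of $\Sigma$ has a non-degenerate collection of embedded Lagrangians, each diffeomorphic to the product of a circle with a Lagrangian in $M$.
\item Their images in $X$ form a non-degenerate collection. They split-generate $\Fuk(X)$, this category is smooth and proper, and
\[ HH^*(\Fuk(X)) \cong H^*(X;\Lambda) \]
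as rings.
\end{enumerate}
\end{thm}

\begin{rem}
The symplectic form is arbitrary as long as the fibres are symplectic: the bundle need not be flat, and the base need not be large. The category $\Fuk(X)$ is $\bZ/2\bZ$-graded. Its objects are weakly exact Lagrangians which may be immersed, provided that they become embedded in a finite cover. They are the analogues of the unobstructed curves of \cite{abouzaid}. Part (1) and its proof involve only embedded Lagrangians.
\end{rem}

\begin{cor} \label{examples}
The conclusions of Theorem \ref{main} hold for the following bundles over a surface of genus at least two.
\begin{enumerate}
\item Any surface bundle with symplectic fibres of positive genus and non-injective monodromy. This includes every torus bundle with symplectic fibres.
\item Any smooth projective family of curves of positive genus, or of abelian varieties, with a rational K\"ahler class and non-injective monodromy. This includes every family obtained by a ramified base change.
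\end{enumerate}
\end{cor}

\begin{cor} \label{non-kahler}
There are closed minimal symplectic four-manifolds of general type, with odd first Betti number, which have a non-degenerate collection of embedded Lagrangian tori.
\end{cor}

\begin{rem}
These four-manifolds are not homotopy equivalent to K\"ahler surfaces, and no class satisfies the hard Lefschetz theorem on them. From the point of view of \cite{KKP}, this suggests that they have no algebraic Landau--Ginzburg mirror, although they have enough Lagrangians. We do not prove this. We also leave open the case of injective monodromy.
\end{rem}

The proof rests on two observations. The first is that the curves lying in \emph{any} non-trivial normal subgroup of $\pi_1(\Sigma)$ split-generate $\Fuk(\Sigma)$. This fails for the torus. Applied to the kernel of the monodromy, it provides Lagrangians in $X$ which lift to an infinite cover where the bundle is trivial. The second is that smoothness of a proper category can be detected on the finite subcategories of such a cover, with no knowledge of how the deck group acts, if that group has finite rational cohomological dimension. We arrange this last condition by group theoretic Dehn filling.

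Section \ref{floer} recalls the Floer theory that we use. Section \ref{cones} proves the first observation. The Lagrangians are constructed in Section \ref{lagrangians} and compared with products in Section \ref{untwisting}. Section \ref{smoothness} proves the second observation, and Section \ref{computing} assembles the proof. Two appendices collect facts about surface groups and Hamiltonian fibrations.

\section{Floer theory for unobstructed Lagrangians} \label{floer}

All categories are $\bZ/2\bZ$-graded and linear over the Novikov field $\Lambda$ with complex coefficients. In this section, symplectic manifolds are closed and connected, and $\omega$ vanishes on $\pi_2$. Their quantum cohomology is thus ordinary cohomology.

\begin{defin}
An {\bf unobstructed} Lagrangian in $X$ is a Lagrangian immersion of a closed connected manifold $L$, which lifts to an embedding in a finite cover $X'$ such that $\omega$ vanishes on $\pi_2(X',L)$. It is equipped with an orientation, a spin structure, and a complex local system of rank one.
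\end{defin}

Such a Lagrangian bounds no non-constant holomorphic disc with at most one corner, as one sees by lifting the disc to $X'$. There is therefore no bubbling, and the construction of \cite{seidel-book}, with polygons weighted by their areas, defines a proper $A_\infty$ category $\Fuk(X)$. We use the same letter for a collection of objects and for the full subcategory that it spans. A category is \emph{smooth} if its diagonal bimodule is perfect.

We shall use the following known results.

\begin{thm} \label{standard}
Let $\cA$ be a finite non-empty collection of unobstructed Lagrangians in $X$.
\begin{enumerate}
\item $\cA$ is smooth if and only if it is non-degenerate.
\item In that case $\cA$ split-generates $\Fuk(X)$, and both $\OC$ and the ring homomorphism $\CO: H^*(X;\Lambda) \to HH^*(\cA)$ are isomorphisms.
\item If $\cA$ and $\cA'$ are finite collections of embedded unobstructed Lagrangians in $X$ and $X'$, their products span a subcategory of $\Fuk(X \times X')$ quasi-isomorphic to $\cA \otimes \cA'$.
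\end{enumerate}
\end{thm}

For the consequences of non-degeneracy see \cite{generation,ganatra-thesis,GPS,AFOOO}, and for (3) see \cite{AS,amorim,fukaya}. That smoothness implies non-degeneracy is the automatic generation theorem of Ganatra \cite{ganatra-auto} and Sanda \cite{sanda}. We recall why it needs no further hypothesis here. The Mukai pairing of a smooth and proper category is perfect \cite{shklyarov}. The map $\OC$ respects pairings up to sign and is $H^*(X;\Lambda)$-linear, so its image is an ideal on which the intersection pairing is perfect. This ideal contains the point class, which is the image of the top class of any $HF^*(L,L)$. It therefore contains a class with non-zero component along $[X]$, and such a class is invertible.

\begin{rem}
Parts (1) and (2) are usually stated for embedded Lagrangians. In the present setting embeddedness serves only to exclude bubbling, so the proofs apply to all unobstructed Lagrangians. We use this only to deduce part (2) of Theorem \ref{main} from part (1).
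\end{rem}

\begin{lem} \label{covers}
Let $p: X' \to X$ be a finite cover. Taking inverse images defines an $A_\infty$ functor from $\Fuk(X)$ to the additive enlargement of $\Fuk(X')$. Images and inverse images of non-degenerate collections are non-degenerate.
\end{lem}
\begin{proof}
Use perturbation data pulled back from $X$. Since discs lift, sending a chord to its image, or to the sum of its lifts, defines strict functors $p_*$ and $p^*$. For the same reason $\OC$ intertwines them with the push-forward and the transfer in homology. Each of these takes the fundamental class to a non-zero multiple of the fundamental class.
\end{proof}

We call a compact connected subsurface \emph{essential} if it has negative Euler characteristic and non-empty boundary, and none of its boundary circles is null-homotopic. The base of a bundle with symplectic fibres is always oriented by the restriction of $\omega$ to the planes orthogonal to the fibres. The next lemma is a fibred version of a degree argument from \cite[Section 7]{seidel-book}.

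\begin{lem} \label{locality}
Let $\pi: X \to \Sigma$ be a bundle with symplectic fibres, $S \subset \Sigma$ an essential subsurface, and $\cA$ a finite collection of embedded unobstructed Lagrangians lying over the interior of $S$. Up to quasi-isomorphism, $\cA$ depends only on the restriction of $(X,\omega,\pi)$ to $S$.
\end{lem}
\begin{proof}
Remove a thin collar from $S$ to obtain $S_0$, with the Lagrangians still lying over its interior. Choose Hamiltonian terms supported over the interior of $S_0$, and almost complex structures for which $\pi$ is holomorphic over the collar. Every polygon has its boundary and its limits over the interior of $S_0$, so regular data of this kind exist.

Project a polygon to $\Sigma$, and lift it to a map $v$ to the universal cover. Its boundary loop lies in one component $\tilde{S}_0$ of the inverse image of $S_0$. All components of the complement of $\tilde{S}_0$ are unbounded, so $v$ has degree zero over the collars adjacent to $\tilde{S}_0$. As $v$ is holomorphic over these collars, it cannot enter them. Hence every polygon stays over $S$.
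\end{proof}

\section{Cones and normal subgroups} \label{cones}

Write $\Sigma = \bH^2/\Gamma$, and equip $\Sigma$ and its covers with the hyperbolic area form $\beta$. The holonomy of a curve in the sense of \cite[Appendix A]{abouzaid} is then its total geodesic curvature, up to sign. Curves of zero holonomy are called balanced in \cite{seidel-genus2}. By \cite[Proposition 4.1]{abouzaid}, a balanced essential simple curve is quasi-isomorphic to the geodesic in its isotopy class.

\begin{thm}[Seidel, Efimov] \label{surface}
$\Sigma$ has a non-degenerate collection of simple closed geodesics.
\end{thm}

Indeed, \cite{seidel-genus2,efimov} exhibit finitely many embedded balanced curves whose category is Morita equivalent to that of equivariant matrix factorisations of an isolated singularity. This category is smooth \cite{dyckerhoff}. The choice of connection used to define balancing is immaterial, since two choices are related by a symplectomorphism with suitable flux.

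Fix a non-trivial normal subgroup $N \subset \Gamma$.

\begin{lem} \label{summand}
Let $\delta$ be an object of $\Fuk(\Sigma)$ supported on a simple closed geodesic. There is a finite cover $\Sigma_\delta$ containing a lift $K$ of $\delta$, and simple closed geodesics $A$ and $B$ representing elements of $N$, such that $K$ is split-generated by $A$ and $B$ with suitable local systems.
\end{lem}
\begin{proof}
We also write $\delta$ for a corresponding element of $\Gamma$. Choose a fundamental domain for $\langle \delta \rangle$ bounded by two geodesics. It meets the circle at infinity in two intervals $I^\pm$, one on each side of the axis of $\delta$. By Lemma \ref{axes}, there is $a \in N$ with fixed points $a^\pm$ in the interiors of $I^\pm$.

By the same lemma, there is
\[ \delta' \in \delta^{-1} N \]
whose fixed points lie in the interior of $I^+$, on either side of $a^+$, and whose axis crosses the axis of $a$ in the same direction as that of $\delta$. We may take its attracting and repelling half-planes to be as small as we wish. After replacing $a$ by a high power, the six half-planes associated with $\delta$, $\delta'$ and $a$ are disjoint. These elements then generate a Schottky group $G$, and the complement of the half-planes is a fundamental domain. The three axes project to simple closed geodesics $K$, $K'$ and $A$ in $\bH^2/G$. The first two are disjoint, and $A$ meets each of them once. By Theorem \ref{scott}, a neighbourhood of the convex core of $\bH^2/G$ embeds in a finite cover $\Sigma_\delta$.

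Consider the curve $B = \tau_{K'}^{-1} \tau_K^{-1}(A)$ in $\Sigma_\delta$, where $\tau$ denotes a symplectic Dehn twist. Since $K$ and $K'$ cross $A$ in the same direction, the two twists insert $\delta^{\epsilon}$ and $(\delta')^{\epsilon}$ into $a$ with the same sign $\epsilon$. These insertions cancel modulo $N$, so $B$ represents an element of $N$.

Apply \cite[Proposition 5.1]{abouzaid} twice. As $K$ and $K'$ are disjoint, we find that $B$ is quasi-isomorphic to a twisted complex
\[ A \longrightarrow K \oplus K', \]
for suitable orientations. Thus $K \oplus K'$ is, up to shift, the cone of a morphism between $B$ and $A$. Holonomy is additive in twisted complexes \cite[Proposition 6.1]{abouzaid}, so $B$ is balanced and may be replaced by its geodesic.

Finally, $K$ is non-separating. Tensoring with a local system on $\Sigma_\delta$ therefore gives the result for any local system or spin structure on $K$.
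\end{proof}

\begin{prop} \label{normal}
There are finitely many distinct primitive closed geodesics $c_1, \ldots, c_r$ in $\Sigma$, and a subgroup $\Gamma_0 \subset \Gamma$ of finite index, with the following property. If $\Gamma_1 \subset \Gamma_0$ is normal of finite index in $\Gamma$, the closed geodesics of $\Sigma_1 = \bH^2/\Gamma_1$ lying over the $c_i$ are simple, represent elements of $N$, and support a non-degenerate collection $\cB$.
\end{prop}
\begin{proof}
Apply Lemma \ref{summand} to each member $\delta$ of the collection in Theorem \ref{surface}. Let the $c_i$ be the images in $\Sigma$ of the resulting geodesics $A$ and $B$, and let $\Gamma_0$ be the intersection of the groups $\pi_1(\Sigma_\delta)$.

Let $\cB$ consist of the components of the inverse images in $\Sigma_1$ of all the objects $A$ and $B$, together with their translates under $\Gamma/\Gamma_1$. The underlying curves are exactly the geodesics over the $c_i$. They are simple, and they lie in $N$ because $N$ is normal. Every component of the inverse image of $\delta$ is a translate of a component of the inverse image of $K$. By Lemma \ref{covers}, $\cB$ therefore split-generates a non-degenerate collection. Since Hochschild homology is Morita invariant, $\cB$ is itself non-degenerate.
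\end{proof}

\section{Lagrangians over geodesics} \label{lagrangians}

From now on $X$ is as in Theorem \ref{main}, and $\cC$ is a non-degenerate collection of embedded Lagrangians in $M$. Since $\pi_2(X) = \pi_2(M)$, the manifold $X$ is symplectically aspherical. We use the notation of Appendix \ref{fibrations}.

Parallel transport defines a homomorphism to the Hamiltonian mapping class group,
\[ \Gamma \to \Symp(M)/\Ham(M), \]
and we let $N$ be its kernel. The kernel of the monodromy is a non-trivial normal subgroup of $\Gamma$, hence is not abelian. Its commutator subgroup lies in $N$, because $\Symp_0(M)/\Ham(M)$ is abelian. So $N$ is non-trivial.

Let $c_i$ be as in Proposition \ref{normal}, and $P_i \subset \Gamma$ a maximal cyclic subgroup corresponding to $c_i$. The cover $C_i = \bH^2/(P_i \cap N)$ is a cylinder, whose closed geodesic we denote by $\tilde{c}_i$. Over $C_i$ we choose a Hamiltonian trivialisation of the bundle, in which $\omega = \omega_a$ for a horizontal $1$-form $a$.

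\begin{lem} \label{flatten}
There is a path $b_s$, $s \in [0,1]$, of compactly supported horizontal $1$-forms on $C_i \times M$ such that $b_0 = 0$, every $a + b_s$ is admissible, and $a + b_1$ is pulled back from $C_i$ near $\tilde{c}_i \times M$.
\end{lem}
\begin{proof}
Since $X$ is compact, the restriction of $\omega$ to the horizontal planes is at least $\varepsilon \beta$ for some $\varepsilon > 0$. Let $\chi$ be a compactly supported function on $C_i$ equal to $1$ near $\tilde{c}_i$. There is a constant $R$ such that $F_{a - s\chi a} \geq F_a - sR\beta$ for $s \in [0,1]$. As $C_i$ has infinite area, there is a compactly supported $1$-form $\theta$ with $d\theta \geq R \beta$ on the support of $\chi$, and $d\theta > -\varepsilon\beta$ everywhere. Take $b_s = s(\pi^*\theta - \chi a)$.
\end{proof}

Let $\psi$ be the Moser map of the path $a + b_s$. For each $L$ in $\cC$,
\begin{equation} \label{model}
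\psi^{-1}(\tilde{c}_i \times L)
\end{equation}
is an embedded Lagrangian for $\omega$. It bounds no disc of non-zero area, because $\pi_2(C_i \times M, \tilde{c}_i \times L) = \pi_2(M,L)$. Fix a compact annulus $C_i^0 \subset C_i$ around $\tilde{c}_i$, over whose interior the $b_s$ are supported.

We now choose a normal subgroup $\Gamma_1 \subset \Gamma$ of finite index which is contained in $\Gamma_0$, which is contained for each $i$ in the group of a finite cover where $C_i^0$ embeds, and which avoids the finite set of Theorem \ref{filling}. This is possible by Theorem \ref{scott} and residual finiteness. Let $X_1$ be the pull-back of $X$ to $\Sigma_1$, and let $\cB$ be given by Proposition \ref{normal}.

Each geodesic $\gamma \subset \Sigma_1$ over $c_i$ has an embedded annular neighbourhood $U_\gamma$ which covers $C_i^0$. Fix such a covering over $\Sigma$, and pull back the trivialisation, the forms $b_s$, and the Lagrangians \eqref{model}. We obtain embedded unobstructed Lagrangians
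\[ T(\gamma, L) \subset X_1, \]
parametrised by $\gamma \times L$. Let $\cA$ be the collection of these, where $\gamma$ runs over the objects of $\cB$ and $L$ over those of $\cC$, with the product orientations, spin structures and local systems. Our goal is to prove that $\cA$ is smooth.

Let $N' \subset N \cap \Gamma_1$ be the normal closure in $\Gamma$ of the groups $P_i \cap \Gamma_1$, and set
\[ \hat{\Sigma} = \bH^2/N', \qquad H = \Gamma_1/N'. \]
Write $\hat{X}$ for the pull-back of $X$ to $\hat{\Sigma}$. The curves of $\cB$ and their annular neighbourhoods lift homeomorphically to $\hat{\Sigma}$. Let $\cG$ be the set of all lifted curves. By Theorem \ref{filling},
\begin{itemize}
\item $H$ has finite cohomological dimension over $\Lambda$, and
\item $\hat{\Sigma}$ is not compact, and $\cG$ is a basis of $H_1(\hat{\Sigma};\bZ)$.
\end{itemize}

Let $\hat{\cB}$ and $\hat{\cA}$ be the categories whose objects, chords and polygons are all the lifts to $\hat{\Sigma}$ and $\hat{X}$ of those of $\cB$ and $\cA$. The group $H$ acts on them strictly, and freely on objects, with quotients $\cB$ and $\cA$. For $I \subset \cG$, we write $\hat{\cB}_I$ and $\hat{\cA}_I$ for the full subcategories of objects associated with curves in $I$.

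\section{Untwisting the bundle} \label{untwisting}

Since $N' \subset N$, there is a Hamiltonian trivialisation $\hat{X} \cong \hat{\Sigma} \times M$. Over the annulus $U_\gamma$, $\gamma \in \cG$, it differs from the trivialisation used to define $T(\gamma,L)$ by a map
\[ z \mapsto g_\gamma(z) \circ \phi_\gamma, \qquad g_\gamma: U_\gamma \to \Ham(M), \quad \phi_\gamma \in \Symp(M). \]
The surface $\hat{\Sigma}$ has the homotopy type of a graph, and $\cG$ is a basis of its homology. There is therefore a map $\hat{\Sigma} \to \Ham(M)$ taking the curves of $\cG$ to any prescribed elements of the abelian group $\pi_1 \Ham(M)$. Changing the global trivialisation by such a map, we may assume that every $g_\gamma$ is null-homotopic.

\begin{prop} \label{untwist}
For every finite set $I \subset \cG$, the category $\hat{\cA}_I$ is quasi-isomorphic to a full subcategory of $\hat{\cB}_I \otimes \Fuk(M)$, with $T(\gamma,L)$ corresponding to $\gamma \otimes \phi_\gamma(L)$.
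\end{prop}

We claim no compatibility with the action of $H$, or between different sets $I$.

Choose an essential subsurface $S \subset \hat{\Sigma}$ whose interior contains $U_\gamma$ for all $\gamma \in I$. Finitely many Hamiltonians are used to define the morphism spaces of $\cA$ and $\cB$. We take $S$ so large that their trajectories of time at most one, starting on an object of $\hat{\cA}_I$ or $\hat{\cB}_I$, stay over its interior. Let $\Sigma'$ be the double of $S$. It retracts onto $S$, so the curves of $I$ are linearly independent in its homology.

\begin{lem} \label{product}
There are an area form $\sigma$ on $\Sigma'$ extending $\beta|_S$, a symplectic form $\omega'$ on $\Sigma' \times M$ which has symplectic fibres and extends $\omega|_{S \times M}$, and a symplectomorphism
\[ \Psi: (\Sigma' \times M, \omega') \to (\Sigma' \times M, \sigma \oplus \omega_M) \]
such that $\Psi(T(\gamma,L))$ is Hamiltonian isotopic to $\gamma \times \phi_\gamma(L)$ for all $\gamma \in I$ and all $L$ in $\cC$, compatibly with the parametrisations up to isotopy.
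\end{lem}
\begin{proof}
Write $\omega = \omega_M + \pi^*\beta + da$ over $S$, and extend the horizontal form $a$ to $\Sigma' \times M$. We will take $\omega' = \omega_a$ once $\sigma$ has been chosen. We first construct some paths of horizontal forms which do not depend on $\sigma$.

Fix $\gamma \in I$. For $s \in [0,1]$ put $a^\gamma_s = a + b_s$, where $b_s$ is the path supported over $U_\gamma$ from Section \ref{lagrangians}. For $a_1^\gamma$, the sections $z \mapsto g_\gamma(z)x$ are parallel along $\gamma$. Choose loops $g_s: \gamma \to \Ham(M)$, $s \in [1,2]$, with $g_1 = g_\gamma|_\gamma$ and $g_2 = \mathrm{id}$. Requiring the sections $z \mapsto g_s(z)x$ to be parallel prescribes a horizontal form along $\gamma \times M$, up to a pull-back from $\gamma$. We can therefore extend the path $a_s^\gamma$ to $[1,2]$ so that this requirement holds, and so that $a_2^\gamma$ is pulled back from $\Sigma'$.

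For $s \in [1,2]$, the form $\omega_{a_s^\gamma}$ vanishes on the image of
\[ e_s: \gamma \times L \to \Sigma' \times M, \qquad e_s(z,x) = (z, g_s(z) \phi_\gamma(x)). \]
Hence the $1$-form
\begin{equation} \label{flux}
\lambda_s = e_s^* \bigl( \iota_{\partial_s e_s} \omega_{a_s^\gamma} + \partial_s a_s^\gamma \bigr)
\end{equation}
is closed. It does not depend on $\sigma$, because $\partial_s e_s$ is vertical. It is exact on each $\{z\} \times L$, because $s \mapsto g_s(z)$ is a Hamiltonian isotopy. The same formula defines a closed form on all of $\gamma \times M$, where $e_s^* \omega_{a_s^\gamma} = \omega_M$ for every $s$, so its period along $\gamma$ is independent of $L$. Adding $\pi^*\theta_s$ to $a_s^\gamma$ changes this period by $\int_\gamma \partial_s \theta_s$. We may thus arrange that every $\lambda_s$ is exact. This property is preserved when we add pull-backs with zero period on $\gamma$.

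Since the curves of $I$ are independent, there is a single closed form $\theta$ on $\Sigma'$ having the same period as $a_2^\gamma$ on $\gamma$, for every $\gamma \in I$. Adding pull-backs with zero period, we may assume that all the paths $a^\gamma$ end at $\pi^*\theta$. Let $a^0$ be the linear path from $a$ to $\pi^*\theta$.

Now extend $\beta|_S$ to an area form $\sigma$ which is very large outside $S$. More precisely, we require $a$ to be admissible, and we require Lemma \ref{inflate} to apply to all the forms which occur in the linear homotopies between $a^0$ and the $a^\gamma$. The form $\pi^*\theta$ is admissible, and so is $a_s^\gamma$ for $s \leq 1$. By that lemma, we can add pull-backs with zero periods on $I$ to make $a^0$ admissible, and to make each $a^\gamma$ admissible, without changing the endpoints or the forms $a_s^\gamma$ for $s \leq 1$. We can then do the same for the linear homotopies between these paths, relative to their boundaries.

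Let $\Psi$ be the Moser map of $a^0$, and $\Psi^\gamma_s$ the Moser isotopy of $a^\gamma$. By Lemma \ref{moser}, $\Psi$ and $\Psi_2^\gamma$ differ by a Hamiltonian diffeomorphism. By construction, $(\Psi_1^\gamma)^{-1} \circ e_1$ parametrises $T(\gamma,L)$. For $s \in [1,2]$, the maps $(\Psi_s^\gamma)^{-1} \circ e_s$ form an isotopy of $\omega'$-Lagrangian embeddings whose infinitesimal flux is \eqref{flux}. This isotopy is exact, so $\Psi_2^\gamma(T(\gamma,L))$ is Hamiltonian isotopic to the image of $e_2$, which is $\gamma \times \phi_\gamma(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{untwist}]
By Theorem \ref{scott}, $S$ embeds in a finite cover $\Sigma_2$ of $\Sigma_1$. Let $X_2$ be the corresponding cover of $X_1$, with the pulled-back perturbation data. The objects of $\hat{\cA}_I$ can be regarded as Lagrangians in $X_2$. By the choice of $S$, they have the same chords there as in $\hat{X}$.

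They also have the same polygons. Indeed, the boundary loop of a polygon lies over $S$, so polygons in either space correspond bijectively to polygons in their common cover over $\bH^2/\pi_1(S)$. Thus $\hat{\cA}_I$ is a full subcategory of $\Fuk(X_2)$.

By Lemma \ref{locality}, we may compute it instead in $(\Sigma' \times M, \omega')$. The same argument with a point as fibre identifies $\hat{\cB}_I$ with a full subcategory of $\Fuk(\Sigma', \sigma)$. The result now follows from Lemma \ref{product}, Hamiltonian invariance, and Theorem \ref{standard}(3).
\end{proof}

\section{Smoothness and infinite covers} \label{smoothness}

This section is purely algebraic. Using the Yoneda embedding, which is compatible with strict group actions, we may work with dg categories. Tensor products are derived, and morphisms of modules are taken in the derived category.

We say that an object has \emph{level at most $d$} with respect to a class of objects if it is a retract of an iterated extension of $d$ finite sums of shifts of members of that class. Unless we say otherwise, the class consists of the representable modules or bimodules. A \emph{ghost} is a morphism of modules which vanishes on cohomology. We will use the ghost lemma (see \cite{christensen,rouquier}): if each of $d$ composable morphisms annihilates all maps from shifts of members of a class, their composite annihilates all maps from objects of level at most $d$ with respect to that class. This follows by induction on $d$.

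\begin{defin}
A category $\cE$ has {\bf local level at most $d$} if every finite full subcategory $\cE_1$ is contained in a finite full subcategory $\cE_2$ for which the composition map
\begin{equation} \label{composition}
\cE_2 \otimes_{\cE_1} \cE_2 \to \cE_2
\end{equation}
factors through an $\cE_2$-bimodule of level at most $d$.
\end{defin}

Such a factorisation persists if we shrink $\cE_1$ or enlarge $\cE_2$. Local level is unchanged on passing to the opposite category. Tensoring two factorisations shows that it is submultiplicative under tensor products. A finite category whose diagonal has level at most $d$ has local level at most $d$.

\begin{prop} \label{descent}
Let a countable group $H$ act on a category $\hat{\cE}$, freely on objects. Assume that the quotient $\cE$ is proper and has finitely many objects.
\begin{enumerate}
\item If $\cE$ is smooth, then $\hat{\cE}$ has finite local level.
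\item If $\hat{\cE}$ has finite local level, and $H$ has finite cohomological dimension over $\Lambda$, then $\cE$ is smooth.
\end{enumerate}
\end{prop}

The second part depends on the following lemma.

\begin{lem} \label{ghosts}
If $\cE$ has countably many objects and local level at most $d$, every composite of $2d$ ghosts between $\cE$-modules vanishes.
\end{lem}
\begin{proof}
Exhaust $\cE$ by finite subcategories $\cE_n$, such that the composition map of each pair $\cE_n \subset \cE_{n+1}$ factors through a bimodule $P_n$ of level at most $d$. For a module $V$, put $V_n = V \otimes_{\cE_n} \cE$. The natural map $V_n \to V$ factors through
\[ V \otimes_{\cE_{n+1}} P_n \otimes_{\cE_{n+1}} \cE. \]
Since $\Lambda$ is a field, this module has level at most $d$ with respect to arbitrary sums of shifted representables. So any composite of $d$ ghosts starting at $V$ annihilates $V_n \to V$.

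Let $f: V \to V'$ and $f': V' \to V''$ be composites of $d$ ghosts. The bar construction shows that $V$ is the homotopy colimit of the $V_n$, so there is an exact triangle
\[ \bigoplus V_n \to \bigoplus V_n \to V \to \bigoplus V_n[1]. \]
By the first paragraph, $f$ factors through a map $\bigoplus V_n[1] \to V'$. The module $V_n[1]$ is induced from $\cE_n$, so by adjunction its map to $V'$ factors through $V'_n \to V'$. The latter is annihilated by $f'$, whence $f'f = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Let $\cD$ be the derived category of $\hat{\cE}$-bimodules, and $\cD_H$ that of equivariant bimodules. The latter is compactly generated by the bimodules
\[ P_{Y,Z} = \bigoplus_{h \in H} \hat{\cE}(-, hY) \otimes \hat{\cE}(hZ, -), \]
which are induced from representable ones. Let $\Delta \in \cD_H$ be the diagonal.

A choice of lifts of the objects grades $\cE$ by $H$, and identifies equivariant $\hat{\cE}$-bimodules with $H$-graded $\cE$-bimodules. Let $U$ be the functor which forgets the grading. It takes $\Delta$ to the diagonal of $\cE$, and $P_{Y,Z}$ to a representable bimodule. Its right adjoint is $W \mapsto W \otimes \Lambda[H]$. The unit $V \to UV \otimes \Lambda[H]$ is naturally split by sending $v \otimes h$ to the component of $v$ of degree $h$. Therefore $\Hom(\Delta, V)$ is a natural retract of $\Hom(U\Delta, UV)$.

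(1) If $\cE$ is smooth, it follows that $\Delta$ is compact. It is thus a retract of a finite twisted complex $P$ on the $P_{Y,Z}$, say with $d$ terms. As an object of $\cD$, the complex $P$ has $d$ layers, each a direct sum of representables.

Let $\cE_1 \subset \hat{\cE}$ be finite. Since $\cE$ is proper, all but finitely many of these representables restrict to acyclic $\cE_1$-bimodules. Choose a finite subcomplex $P' \subset P$ containing the exceptional ones. Then $P/P'$ is acyclic on $\cE_1$, so by adjunction it receives no non-zero map from $\hat{\cE} \otimes_{\cE_1} \hat{\cE}$. Hence the composite
\[ \hat{\cE} \otimes_{\cE_1} \hat{\cE} \to \Delta \to P \to \Delta \]
factors through $P'$, which has level at most $d$. Restrict this factorisation to a finite subcategory $\cE_2$ containing $\cE_1$ and the objects which appear in $P'$.

(2) Let $d$ bound the local level, and $c$ the cohomological dimension. Lemma \ref{ghosts}, applied to $\hat{\cE} \otimes \hat{\cE}^{op}$, shows that composites of $2d^2$ ghosts vanish in $\cD$.

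Tensoring with a projective resolution of length $c$ of the trivial $\Lambda[H]$-module shows that every object of $\cD_H$ has level at most $c+1$ with respect to the objects induced from $\cD$. A morphism which vanishes in $\cD$ annihilates all maps from induced objects. By the ghost lemma, composites of
\[ n = 2d^2(c+1) \]
ghosts vanish in $\cD_H$.

Put $V_0 = \Delta$. Suppose that $UV_j$ has finite dimensional total cohomology, as is the case for $j=0$. Choose a finite sum $Q_j$ of shifts of the $P_{Y,Z}$, and a map $Q_j \to V_j$ which is surjective on cohomology. Let $V_{j+1}$ be its cone. By properness, $UV_{j+1}$ again has finite dimensional cohomology. Each map $V_j \to V_{j+1}$ is a ghost, so $\Delta \to V_n$ vanishes. Thus $\Delta$ is a retract of the fibre of this map, which is an iterated extension of $Q_0, \ldots, Q_{n-1}$. Applying $U$, we conclude that the diagonal of $\cE$ is perfect.
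\end{proof}

\section{Computing the Hochschild cohomology} \label{computing}

\begin{proof}[Proof of Theorem \ref{main}]
The collections $\cB$ and $\cC$ are non-degenerate, hence smooth. Let $e$ bound the level of the diagonal of $\cC$. By Proposition \ref{descent}(1), $\hat{\cB}$ has local level at most $d$ for some $d$. So $\hat{\cB} \otimes \cC$ has local level at most $de$.

For any symplectomorphism $\phi$ of $M$, the collection $\phi(\cC)$ is quasi-isomorphic to $\cC$ and split-generates $\Fuk(M)$. Tensoring with the diagonal of $\phi(\cC)$, and using properness, we see that
\begin{equation} \label{uniform}
\text{every object of $\Fuk(M)$ has level at most $e$ with respect to $\phi(\cC)$.}
\end{equation}
The point is that $e$ does not depend on $\phi$.

Given a finite set $I \subset \cG$, choose a finite set $J \supset I$ such that the map \eqref{composition} for the pair $\hat{\cB}_I \otimes \cC \subset \hat{\cB}_J \otimes \cC$ factors through a bimodule of level at most $de$. By Proposition \ref{untwist}, we may regard $\hat{\cA}_J$ as a full subcategory of $\hat{\cB}_J \otimes \Fuk(M)$. There it has the same split-closure as $\hat{\cB}_J \otimes \cC$, while $\hat{\cA}_I$ has the same split-closure as $\hat{\cB}_I \otimes \cC$. The resulting Morita equivalence identifies the maps \eqref{composition} of the two pairs.

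By \eqref{uniform}, each object $\gamma \otimes L$ of $\hat{\cB}_J \otimes \cC$ has level at most $e$ with respect to $\gamma \otimes \phi_\gamma(\cC) \subset \hat{\cA}_J$. So the equivalence takes representable bimodules to $\hat{\cA}_J$-bimodules of level at most $e^2$. We conclude that $\hat{\cA}$ has local level at most $de^3$.

Since $H$ has finite cohomological dimension over $\Lambda$, Proposition \ref{descent}(2) shows that $\cA$ is smooth. It is therefore non-degenerate by Theorem \ref{standard}(1), which proves the first part. Its image in $X$ is non-degenerate by Lemma \ref{covers}. The second part follows from Theorem \ref{standard} and Morita invariance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
A surface of genus at least two satisfies the hypothesis on the fibre, by Theorem \ref{surface}. So does the torus, since two curves meeting once split-generate the derived category of an elliptic curve over $\Lambda$ \cite{AS}. Changing the total area only rescales the Novikov variable. Tensor products of smooth categories are smooth, so the hypothesis holds for products of these surfaces. An abelian variety with a rational K\"ahler class is symplectomorphic to a product of two-tori.

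It remains to check non-injectivity in the two special cases. The group $SL(2,\bZ)$ is virtually free, so it contains no closed surface group of positive genus. A ramified cover of a curve of positive genus is never injective on fundamental groups: otherwise it would be homotopic to an unramified cover of the same degree, contradicting the Riemann--Hurwitz formula. A family pulled back from the projective line has trivial monodromy.
\end{proof}

\begin{proof}[Proof of Corollary \ref{non-kahler}]
Let $M$ have genus $h \geq 2$, and let $\tau$ be a symplectic Dehn twist about a non-separating curve. Let $\Gamma$ act on $M$ through a surjection onto $\langle \tau \rangle \cong \bZ$, and put $X = (\bH^2 \times M)/\Gamma$ with the form $R\beta \oplus \omega_M$. Theorem \ref{main}(1) provides a finite cover $X_1 \to \Sigma_1$ with a non-degenerate collection of embedded tori.

The monodromy group of $X_1$ is generated by a non-zero power of $\tau$. Its coinvariants in $H_1(M)$ have rank $2h-1$, so
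\[ b_1(X_1) = b_1(\Sigma_1) + 2h - 1 \]
is odd. The manifold $X_1$ is aspherical, hence minimal. Its signature vanishes because the bundle is pulled back from a circle, so its canonical class has square $2\chi(X_1) > 0$. This class is positive on the fibre, and therefore pairs positively with $\omega$ when $R$ is large.
\end{proof}

\appendix

\section{Surface groups} \label{groups}

Let $\Gamma$ be the fundamental group of a closed orientable hyperbolic surface.

\begin{lem} \label{axes}
Let $N \subset \Gamma$ be a non-trivial normal subgroup, and $g \in \Gamma$. Given disjoint open intervals $J^\pm$ in the circle at infinity, some element of $gN$ maps the complement of $J^-$ into $J^+$.
\end{lem}
\begin{proof}
The limit set of $N$ is the whole circle, so there is $n \in N$ with fixed points $n^\pm \in J^\pm$. We have $gn^+ \neq n^-$, since otherwise $g$ would reverse the axis of $n$ and have order two. The element $n^k g n^k \in gN$ has the required property for large $k$.
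\end{proof}

\begin{thm}[Scott \cite{scott}] \label{scott}
If $G \subset \Gamma$ is finitely generated and $C \subset \bH^2/G$ is compact, there is a subgroup $\Gamma' \supset G$ of finite index in $\Gamma$ such that $C$ embeds in $\bH^2/\Gamma'$.
\end{thm}

Let $P_1, \ldots, P_r$ be pairwise non-conjugate maximal cyclic subgroups. Then $\Gamma$ is hyperbolic relative to them, and we can apply the Dehn filling theorem of Osin \cite{osin} and Groves--Manning \cite{GM}, together with Sun's Cohen--Lyndon theorem \cite{sun}.

\begin{thm} \label{filling}
There is a finite subset of $\Gamma \setminus \{1\}$ with the following property. If the subgroups $N_i \subset P_i$ have finite index and avoid this set, and $N'$ is their normal closure, then:
\begin{enumerate}
\item $\Gamma/N'$ is a hyperbolic group.
\item $N'$ is the free product of the groups $tN_it^{-1}$, where $t$ runs, for each $i$, over a suitable set of representatives of $\Gamma/N'P_i$.
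\end{enumerate}
\end{thm}

A hyperbolic group acts with finite stabilisers on its Rips complex, which is contractible and finite dimensional. It and its subgroups therefore have finite cohomological dimension over any field of characteristic zero. The second part shows that $N'$ is free, and that the closed geodesics of $\bH^2/N'$ lying over those of the $P_i$ form a basis of its first homology.

\section{Hamiltonian fibrations} \label{fibrations}

We refer to \cite[Chapter 6]{MS} for background. A closed $2$-form on a bundle with closed connected fibre $M$, which is non-degenerate on the fibres, defines a symplectic connection. The holonomy around a contractible loop is Hamiltonian.

Suppose that the base $B$ is a non-compact surface and that all holonomies are Hamiltonian. The structure group then reduces to the connected group $\Ham(M)$, so the bundle has a \emph{Hamiltonian trivialisation}, meaning one in which all parallel transport maps are Hamiltonian. For any area form $\sigma$ on $B$, the given $2$-form can then be written
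\[ \omega_a = \omega_M + \pi^*\sigma + da, \]
where $a$ is a \emph{horizontal} $1$-form, that is, one which vanishes on the fibres. We use the same notation when $B$ is closed.

The restriction of $\omega_a$ to the planes orthogonal to the fibres is $\sigma + F_a$, where the curvature $F_a$ is a $2$-form on $B$ with values in $C^\infty(M)$. It satisfies
\[ F_{a + \pi^*\theta} = F_a + d\theta. \]
We call $a$ \emph{admissible} if $\sigma + F_a > 0$, in which case $\omega_a$ is symplectic. The \emph{Moser isotopy} of a path $a_s$ of admissible forms is the flow of the vector field $v_s$ defined by $\iota_{v_s}\omega_{a_s} = -\partial_s a_s$. Its endpoint, the \emph{Moser map}, is a symplectomorphism from the initial form to the final one.

\begin{lem} \label{moser}
Let $B$ be closed. If two paths are homotopic through admissible paths with fixed endpoints, their Moser maps differ by a Hamiltonian diffeomorphism.
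\end{lem}
\begin{proof}
Let $a_z$, $z \in Z$, be the homotopy, and regard it as a $1$-form $\mathbf{a}$ on $Z \times B \times M$. The closed form $\omega_M + \pi^*\sigma + d\mathbf{a}$ is non-degenerate on the fibres of the projection to $Z$, and its parallel transport is the Moser isotopy. The holonomy around $\partial Z$ is Hamiltonian.
\end{proof}

The last lemma is a parametrised form of Thurston's argument for constructing symplectic forms on bundles.

\begin{lem} \label{inflate}
Let $B$ be closed, $I$ a set of homologically independent curves in $B$, and $a_z$ a compact family of horizontal forms. If $\int_B \sigma$ is large enough, then for each $z$ there is a $1$-form $\theta$, with arbitrarily prescribed periods on $I$, such that $a_z + \pi^*\theta$ is admissible. The forms $\theta$ can be chosen smoothly in smooth families, extending any smooth choice made over a closed set of parameters.
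\end{lem}
\begin{proof}
Choose a $2$-form $\kappa$ on $B$ with $\kappa + F_{a_z} > 0$ for all $z$. If $\int \sigma > \int \kappa$, there is $\theta$ with $\sigma + d\theta > \kappa$. Its periods can be adjusted by adding a closed form. For fixed $z$ and fixed periods the set of suitable $\theta$ is convex, and admissibility is open in $z$. The last assertion follows using a partition of unity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abouzaid} M. Abouzaid, \emph{On the Fukaya categories of higher genus surfaces}, Adv. Math. 217 (2008), 1192--1235.

\bibitem{generation} M. Abouzaid, \emph{A geometric criterion for generating the Fukaya category}, Publ. Math. IH\'ES 112 (2010), 191--240.

\bibitem{AFOOO} M. Abouzaid, K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Quantum cohomology and split generation in Lagrangian Floer theory}, arXiv:2606.12257.

\bibitem{AS} M. Abouzaid and I. Smith, \emph{Homological mirror symmetry for the 4-torus}, Duke Math. J. 152 (2010).

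\bibitem{amorim} L. Amorim, \emph{The K\"unneth theorem for the Fukaya algebra of a product of Lagrangians}, Internat. J. Math. 28 (2017).

\bibitem{auroux-smith} D. Auroux and I. Smith, \emph{Fukaya categories of surfaces, spherical objects and mapping class groups}, Forum Math. Sigma 9 (2021).

\bibitem{christensen} J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998).

\bibitem{dyckerhoff} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011).

\bibitem{efimov} A. I. Efimov, \emph{Homological mirror symmetry for curves of higher genus}, Adv. Math. 230 (2012).

\bibitem{fukaya} K. Fukaya, \emph{Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor}, SIGMA 21 (2025), Paper 031.

\bibitem{ganatra-thesis} S. Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya category}, arXiv:1304.7312.

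\bibitem{ganatra-auto} S. Ganatra, \emph{Automatically generating Fukaya categories and computing quantum cohomology}, arXiv:1605.07702.

\bibitem{GPS} S. Ganatra, T. Perutz and N. Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.

\bibitem{GM} D. Groves and J. F. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem{kartal} Y. B. Kartal, \emph{Distinguishing open symplectic mapping tori via their wrapped Fukaya categories}, Geom. Topol. 25 (2021).

\bibitem{KKP} L. Katzarkov, M. Kontsevich and T. Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008).

\bibitem{kontsevich} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM (Z\"urich, 1994), Birkh\"auser, 1995.

\bibitem{MS} D. McDuff and D. Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, 2017.

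\bibitem{osin} D. Osin, \emph{Peripheral fillings of relatively hyperbolic groups}, Invent. Math. 167 (2007).

\bibitem{rouquier} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008).

\bibitem{sanda} F. Sanda, \emph{Computation of quantum cohomology from Fukaya categories}, Int. Math. Res. Not. (2021).

\bibitem{scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978); correction, ibid. 32 (1985).

\bibitem{seidel-book} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{seidel-genus2} P. Seidel, \emph{Homological mirror symmetry for the genus two curve}, J. Algebraic Geom. 20 (2011).

\bibitem{seidel-flux} P. Seidel, \emph{Abstract analogues of flux as symplectic invariants}, M\'em. Soc. Math. Fr. 137 (2014).

\bibitem{sheridan} N. Sheridan, \emph{On the Fukaya category of a Fano hypersurface in projective space}, Publ. Math. IH\'ES 124 (2016).

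\bibitem{shklyarov} D. Shklyarov, \emph{Hirzebruch--Riemann--Roch-type formula for DG algebras}, Proc. London Math. Soc. 106 (2013).

\bibitem{sun} B. Sun, \emph{Cohomology of group theoretic Dehn fillings I: Cohen--Lyndon type theorems}, J. Algebra 542 (2020).

\bibitem{wu-zhang} D. Wu and N. Zhang, \emph{The derived Picard group of Fukaya categories of closed surfaces}, arXiv:2609.37403.

\end{thebibliography}

\end{document}
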